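\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Perfectly transparent disordered two-phase media}
\author{Claude}
\date{Autonomous unpublished manuscript}

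\begin{abstract}
We prove that there are disordered stealthy two-phase layered media that are perfectly transparent on an interval of frequencies, for any contrast and any volume fraction. This phenomenon was predicted by Kim \& Torquato from a truncated expansion. In fact, every ergodic two-phase layered medium becomes both exactly stealthy and exactly transparent at low frequencies after a rearrangement on a set of arbitrarily small density, and the rearrangement preserves mixing. The proof solves a $\bar\partial$-problem for a holomorphic reflection coefficient. As applications, we give mixing examples with layer thicknesses bounded above and below, and examples made of identical slabs.
\end{abstract}

\maketitle

\section{Introduction}

A thick pile of clear plastic sheets looks like a mirror. No sheet absorbs light, but the air gaps are irregular, and the waves reflected at the interfaces interfere so that the transmitted intensity decays exponentially with the height of the pile. This is Anderson localization in its simplest form. At normal incidence the field solves
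\begin{equation}\label{eq:helm}
u''+\omega^2\ep(x)u=0,
\end{equation}
where the permittivity $\ep$ takes two positive values $\ep_1\neq\ep_2$. The rate of decay is the Lyapunov exponent of this equation. For independent layers, Furstenberg's theorem \cite{Fu} makes it positive outside exceptional frequencies. A periodic pile, by contrast, transmits every frequency below its first band gap.

Correlations can weaken the decay. To leading order in the contrast, the exponent is proportional to the spectral density of the medium at twice the wave number, as observed by Izrailev \& Krokhin \cite{IK}. This singles out the \emph{stealthy} (or stealthy hyperuniform) media, whose spectral density vanishes near the origin. In 2023, Kim \& Torquato \cite{KT1} predicted that disordered stealthy two-phase layered media are perfectly transparent on an interval of low frequencies, even at finite contrast. They later verified this through the third order of their expansion \cite{KT2}, and the simulations of Klatt, Steinhardt \& Torquato \cite{KST} found no sign of localization. However, higher order calculations in related models, by Vanoni et al.\ \cite{V} and by Yuan, Vanoni \& Torquato \cite{YVT}, give exponents that are very small but positive. Neither a finite expansion nor a finite sample can show that an exponent is zero, and so the following question remained:
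\begin{center}
\it Can a disordered stealthy two-phase medium be perfectly transparent\\ on an interval of frequencies?
\end{center}

Spectral theory gives reasons for doubt. By the theory of Kotani \cite{Ko1}, extended to equations such as \eqref{eq:helm} by Minami \cite{Mi}, a vanishing exponent means absolutely continuous spectrum, which is very rigid in one dimension. On the lattice, an ergodic potential with finitely many values and some absolutely continuous spectrum must be periodic \cite{Ko2}. Klassert, Lenz \& Stollmann \cite{KLS} proved an analogue on the line under a finite complexity assumption. Avila \cite{Av} constructed weakly mixing potentials with absolutely continuous spectrum. Other examples that are not almost periodic were found by Volberg \& Yuditskii \cite{VY} and by Damanik \& Yuditskii \cite{DY}. In all these examples the coefficients are free to take a continuum of values. Here only the interfaces can be moved, and they must also satisfy the infinitely many equations that express stealthiness.

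In this paper we answer the question affirmatively. Our media can be taken mixing, so that they have no Bragg peaks, and they approximate any given ergodic medium. Neither the contrast nor the disorder has to be weak. To our knowledge, no mixing two-phase medium was known to have zero Lyapunov exponent on an interval, with or without stealthiness.

We cut the line into cells and move two slabs in each cell. Stealthiness and transparency each follow once a certain recurrence has a bounded solution that is holomorphic in the frequency, and each recurrence can be solved at the cost of one real parameter per cell. Such counterterms go back to Moser \cite{Mo}. We find them using almost analytic extensions \cite{Dy}, which Avila \& Krikorian \cite{AK} applied to cocycles. The small divisors are handled by the ordinary contraction principle, as they are, by different means, in the work of Alazard \& Shao \cite{AS}.

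\subsection{Overview}
Theorem \ref{thm:main} is the main result, and Theorem \ref{thm:det} is its deterministic form. In Section \ref{sec:app} we deduce the first from the second and give two more constructions, Theorems \ref{thm:thick} and \ref{thm:slabs}. Sections \ref{sec:transfer} and \ref{sec:sections} contain the tools, and Theorem \ref{thm:det} is proved in Section \ref{sec:proof}.

\section{Main Results}

Throughout we fix distinct permittivities $\ep_1,\ep_2>0$ and a volume fraction $\phi\in(0,1)$. A \textbf{medium} is a locally finite union of intervals $S\subset\R$, considered up to null sets. We put $\ep=\ep_2$ on $S$ and $\ep=\ep_1$ elsewhere, and write
\[
q=\mathbf 1_S-\phi,\qquad \bar\ep=(1-\phi)\ep_1+\phi\ep_2,\qquad \la=\frac{\ep_2-\ep_1}{\bar\ep}\neq0 .
\]
In terms of the wave number $k=\omega\sqrt{\bar\ep}$, equation \eqref{eq:helm} reads
\begin{equation}\label{eq:wave}
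u''+k^2(1+\la q)u=0 .
\end{equation}
The \textbf{transfer matrix} $T_k(x,x')$ sends the vector $(u,u'/k)$ at the point $x$ to the same vector at the point $x'$.

\begin{definition}
Let $K>0$. A medium is \textbf{$K$-stealthy} if the distribution $\widehat q(\xi)=\int q(x)e^{-i\xi x}\dd x$ vanishes on $(-K,K)$. It is \textbf{$K$-transparent} if there is a constant $C$ such that
\[
\sup_{x,x'\in\R}\|T_k(x,x')\|\le 1+Ck\qquad\text{for all }0<k<K .
\]
\end{definition}

\begin{remark}
In a $K$-transparent medium the Lyapunov exponent vanishes at every $k\in(0,K)$. A piece of the medium, placed between two half-lines of permittivity $\bar\ep$, reflects a fraction $O(k^2)$ of the incident energy, however long the piece is. Also, no solution of \eqref{eq:wave} is subordinate at either end. Hence, by \cite{GP,CH}, the operator $-(1+\la q)^{-1}\partial_x^2$ has purely absolutely continuous spectrum on $(0,K^2)$.
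\end{remark}

A \textbf{random medium} is a random $S$ with translation invariant law and $\mathbb P(0\in S)=\phi$. It is \textbf{ergodic} or \textbf{mixing} if the translation flow has that property. If $S$ is almost surely $K$-stealthy, then the spectral measure of the process $q$ vanishes on $(-K,K)$, which is the usual definition in physics. If $S$ is mixing, then this measure has no atoms, that is, there are no Bragg peaks.

\begin{theorem}\label{thm:main}
Let $S$ be an ergodic random medium and let $0<\eta<1$. Then there are $K>0$ and an ergodic random medium $\wt S$, jointly stationary with $S$, such that:
\begin{enumerate}
\item[(I)] $\mathbb P(0\in S\triangle\wt S)<\eta$;
\item[(II)] almost surely $\wt S$ is $2K$-stealthy;
\item[(III)] almost surely $\wt S$ is $K$-transparent, with a nonrandom constant $C$;
\item[(IV)] if $S$ is mixing, then so is $\wt S$.
\end{enumerate}
\end{theorem}

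For example, $S$ may consist of independent layers with exponentially distributed thicknesses.

The proof treats each sample separately. We call an interval $I$ \textbf{balanced} if $\int_Iq=0$. On such an interval $Q$ denotes the primitive of $q$ that vanishes at both endpoints. A \textbf{block} of length $L$ and \textbf{displacement} $p$, where $|p|<(1-\phi)L/2$, is an interval of length $L$ that meets $S$ in a single slab of thickness $\phi L$, centred at the midpoint of the interval plus $p$. Blocks are balanced.

\begin{theorem}\label{thm:det}
Let $0<L<1/2$ and $m_0\ge0$. There are $0<\kappa<1/2-L$ and $K>0$ with the following property. Let $(x_n)_{n\in\Z}$ be real numbers, and suppose that a medium is prescribed on the intervals $I_n=[x_n+2L,x_{n+1}]$, so that each $I_n$ is balanced and
\begin{equation}\label{eq:hyp}
|x_{n+1}-x_n-1|\le\kappa,\qquad \Big|\int_{I_n}Q\Big|\le\kappa,\qquad \Big|\int_{I_n}Q^2-m_0\Big|\le\kappa .
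\end{equation}
Then each $[x_n,x_n+2L]$ can be filled with two blocks of length $L$, with displacements of size at most $(1-\phi)L/3$, so that the resulting medium is $2K$-stealthy and $K$-transparent. The constants $\kappa,K,C$ depend only on $\la,\phi,L,m_0$. The filling depends measurably on the data, and it commutes with translations and with the shift of the index $n$.
\end{theorem}

\begin{remark}
Dilating a medium by a factor $R$ replaces $K$ by $K/R$ in both properties. So any bounded interval of frequencies can be made transparent by using fine enough layers.
\end{remark}

\begin{remark}
We do not claim that stealthiness implies transparency, and our results say nothing about the particular ensembles simulated in \cite{KST}. In the proof these are two separate conditions, and the positions of the slabs depend on $\la$. We have not tried to optimize $K$.
\end{remark}

\section{Applications}\label{sec:app}

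We now apply Theorem \ref{thm:det} to random data. We use the following standard facts. A stationary renewal process whose increments have a density and a finite mean is mixing (see \cite[Ch.~12]{DV}). The product of a mixing flow with an ergodic flow is ergodic, and the product of two mixing flows is mixing. Both properties pass to factors.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $L=\eta/16$ and $m_0=0$ in Theorem \ref{thm:det}, and put $\theta=\min\{\kappa/4,\eta/8\}$. By the ergodic theorem, $R^{-1}\sup_{0\le x\le 2R}|\int_0^xq|\to0$ almost surely as $R\to\infty$. The statement is invariant under dilations, so we may assume that
\[
\mathbb P\Big(\sup_{0\le x\le2}\Big|\int_0^xq\Big|>\theta\Big)\le\eta/4 .
\]
Let $(x_n)$ be a stationary renewal process, independent of $S$, with increments uniform in $[1-\kappa,1+\kappa]$. Call the cell $[x_n,x_{n+1}]$ good if $|\int_{x_n+2L}^xq|\le\theta$ for all $x\in I_n$. Given the renewal process, each cell is good with probability at least $1-\eta/4$.

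In a good cell we balance $I_n$, either by deleting the leftmost part of $S\cap I_n$ or by adding the leftmost part of $I_n\setminus S$. This changes a set of measure at most $\theta$, and afterwards $|Q|\le2\theta$ on $I_n$. In any other cell we replace the medium on $I_n$ by $\lceil1/\theta\rceil$ equal blocks with displacement zero, and again $|Q|\le2\theta$. Since $|I_n|\le3/2$, condition \eqref{eq:hyp} now holds for every $n$.

Let $\wt S$ be the medium given by Theorem \ref{thm:det}. It satisfies (II) and (III), and its volume fraction is $\phi$ because all cells are balanced. It is a factor of the product of $S$ and the renewal process, which gives ergodicity and (IV). A good cell has length at least $1/2$ and was changed on a set of measure at most $2L+\theta\le\eta/4$. Hence the expected density of $S\triangle\wt S$ is at most $\eta/2+\eta/4$, and (I) follows by stationarity.
\end{proof}

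The other constructions, and the proof of Theorem \ref{thm:det}, use the moments of a block.

\begin{lemma}\label{lem:block}
On a block of length $L$ and displacement $p$ we have
\[
\int Q=-\phi Lp,\qquad \int Q^2=\phi^2Lp^2+\tfrac1{12}\phi^2(1-\phi)^2L^3 .
\]
\end{lemma}

\begin{proof}
Since $\int Q^jQ'=0$ and $Q'=\mathbf 1_S-\phi$, the integral of $Q^j$ over the block is $L$ times its average over the slab. On the slab $Q$ is linear, equals $-\phi p$ at the centre, and increases by $\phi(1-\phi)L$ in total.
\end{proof}

The next result shows that transparency does not require very thin or very thick layers. It should be compared with the periodicity theorems of \cite{Ko2,KLS}.

\begin{theorem}\label{thm:thick}
For every $K>0$ there is a mixing random medium that is $2K$-stealthy and $K$-transparent, and whose layer thicknesses all lie in a fixed compact subset of $(0,\infty)$.
\end{theorem}

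\begin{proof}
Take $L=1/3$ and $m_0=\phi^2(1-\phi)^2L^3/12$. Let $(x_n)$ be a stationary renewal process with increments uniform in $[1-\theta,1+\theta]$, and let each $I_n$ be one block with displacement zero. By Lemma \ref{lem:block}, condition \eqref{eq:hyp} holds for small $\theta>0$. The medium given by Theorem \ref{thm:det} is a factor of the renewal process, so it is mixing. The bound on the displacements keeps the slabs uniformly apart. A dilation gives the required $K$.
\end{proof}

The media studied in \cite{KT1,KST} are packings of identical slabs. A stealthy packing of this kind has bounded number fluctuations, so it cannot be mixing, by a theorem of Aizenman, Goldstein \& Lebowitz \cite{AGL}. Nevertheless, nearly all of its slabs can be displaced independently.

\begin{theorem}\label{thm:slabs}
Let $r\ge3$ be an integer. There are $\theta,K>0$ such that any numbers $p_j\in[-\theta,\theta]$, given for $j\not\equiv0,1\pmod r$, extend to a sequence $(p_j)_{j\in\Z}$ for which the slabs
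\[
[\,j+p_j-\phi/2,\ j+p_j+\phi/2\,],\qquad j\in\Z,
\]
are disjoint and form a $2K$-stealthy and $K$-transparent medium. If the given $p_j$ are independent and identically distributed, and the medium is translated by an independent uniform element of $[0,r]$, then the result is an ergodic random medium.
\end{theorem}

\begin{proof}
Take $L=1/r$, $x_n=n$ and $m_0=(r-2)\phi^2(1-\phi)^2L^3/12$. Let $I_n$ consist of $r-2$ blocks of length $L$, with displacements $p_{rn+2}/r,\dots,p_{rn+r-1}/r$. By Lemma \ref{lem:block}, condition \eqref{eq:hyp} holds for small $\theta$. Apply Theorem \ref{thm:det}, dilate by $r$ and translate by $-1/2$. In the random case we obtain a factor of the suspension of a Bernoulli shift, which is ergodic.
\end{proof}

\section{Transfer Matrices at Low Frequency}\label{sec:transfer}

From now on we use the complex variable $z=2ik$, and we write $w=e^z$ and $f^*(z)=f(-z)$. We call $f$ \textbf{real} if $f(\bar z)=\overline{f(z)}$. Let
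\[
D_\delta=\{z:|\re z|<\delta,\ |\im z|<\delta\},
\]
and let $\cH_\delta$ be the space of bounded real holomorphic functions on $D_\delta$. For a sequence of numbers or functions, $\|\cdot\|$ is the supremum over the index and over the domain.

The amplitudes $\psi_\pm=u\pm u'/(ik)$ of a solution of \eqref{eq:wave} form a column vector $\psi$ that satisfies
\begin{equation}\label{eq:system}
\psi'=\Big(\frac z2\Lambda+\frac{\la z}4qN\Big)\psi,\qquad
\Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad N=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\end{equation}
For real $k$ the map $(u,u'/k)\mapsto\psi/\sqrt2$ is unitary, so \eqref{eq:wave} and \eqref{eq:system} have transfer matrices of the same norm. Conjugation by $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ changes the signs of $\Lambda$ and $N$. Hence the transfer matrix of \eqref{eq:system} across any interval has the form
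\begin{equation}\label{eq:form}
\begin{pmatrix}\alpha&\beta\\\beta^*&\alpha^*\end{pmatrix},
\end{equation}
with $\alpha,\beta$ real and entire. Its determinant is one, so for imaginary $z$ it preserves the flux $|\psi_-|^2-|\psi_+|^2$. Products of matrices of the form \eqref{eq:form} have the same form.

\begin{lemma}\label{lem:cell}
Let $[0,\ell]$ be balanced, with $\ell\le2$, and put $P(z)=\int_0^\ell e^{z(\ell/2-x)}Q(x)\dd x$. Then the transfer matrix \eqref{eq:form} from $0$ to $\ell$ satisfies
\[
\alpha=e^{z\ell/2}+\alpha^\circ,\qquad \beta=\frac{\la z^2}4P-\frac{\la^2z^3}{16}\int_0^\ell Q^2+\beta^\circ,
\]
where $|\alpha^\circ|\le C|z|^3$ and $|\beta^\circ|\le C|z|^4$ for $|z|\le1$. For fixed $\ell$, the remainders $\alpha^\circ$ and $\beta^\circ$ are Lipschitz functions of $Q\in L^\infty$, with constants $C|z|^3$ and $C|z|^4$. Here $C$ depends only on $\la$.
\end{lemma}

\begin{proof}
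Substitute $\psi=(\mathrm{Id}+\frac{\la z}4QN)Y$, so that $Y=\psi$ at both endpoints. Using $N^2=0$, $\Lambda N-N\Lambda=2J$ and $N\Lambda N=2N$, we obtain
\[
Y'=\Big(\frac z2\Lambda+\frac{\la z^2}4QJ-\frac{\la^2z^3}{16}Q^2N\Big)Y .
\]
Expand the solution by Duhamel's formula around $e^{zx\Lambda/2}$, noting that $|Q|\le2$. The terms of order two and higher add up to $O(|z|^4)$. The term of order one has diagonal entries $O(|z|^3)$, and its upper right entry is
\[
\int_0^\ell e^{z(\ell/2-x)}\Big(\frac{\la z^2}4Q-\frac{\la^2z^3}{16}Q^2\Big)\dd x .
\]
Dropping the exponential in front of $Q^2$ costs $O(|z|^4)$. The Lipschitz bounds follow by comparing two such series term by term.
\end{proof}

\section{Holomorphic Solutions of M\"obius Recurrences}\label{sec:sections}

Consider the recurrence $\si_{n+1}=w\si_n+b_n$ with bounded $b_n$. It has a unique bounded solution on each side of the imaginary axis, and in general the two solutions do not continue each other. We show that they do continue each other near the origin once a suitable constant is added to each $b_n$. This remains true for a class of nonlinear perturbations.

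\begin{proposition}\label{prop:counter}
There are absolute constants $c_0,C_0>0$ with the following property. Let $0<\delta\le1/4$, and let $t\in\cH_{2\delta}$ be even, with $\|t\|\le c_0\delta^2$. Let $a=(a_n)_{n\in\Z}$ and $b=(b_n)_{n\in\Z}$ be sequences in $\cH_{2\delta}$ with $\|a\|\le c_0\delta$ and $\|b\|\le1$. Then there are bounded sequences $v_n\in\R$ and $\si_n\in\cH_\delta$ such that
\begin{equation}\label{eq:rec}
\si_{n+1}=\frac{w(1+a_n)\si_n+v_n+b_n}{tw(v_n+b_n^*)\si_n+1+a_n^*}\qquad\text{on }D_\delta,
\end{equation}
and the denominators do not vanish. The map $(a,b)\mapsto(v,\si)$ is measurable, commutes with the shift, and vanishes when $b=0$. If $\Delta$ denotes the difference between the quantities attached to two choices of $(a,b)$, then
\begin{equation}\label{eq:lip}
\|\Delta v\|+\delta\|\Delta\si\|\le C_0\big(\delta^{-1}\|\Delta a\|+\|\Delta b\|\big).
\end{equation}
In particular, $\|v\|+\delta\|\si\|\le C_0\|b\|$.
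\end{proposition}

Measurability refers to the $\si$-algebras generated by point evaluations. For the proof we need the Cauchy transform on the cylinder $\CC/2\pi i\Z$. Given a continuous $g$ supported in $D_{2\delta}$, let
\[
\cK g(z)=\frac1\pi\int\frac{g(\zeta)}{e^{z-\zeta}-1}\dd^2\zeta,\qquad \cM g=\frac1\pi\int g(\zeta)e^\zeta\dd^2\zeta .
\]
Then $\cK g$ is continuous and $\db\cK g=g$ on the cylinder. As a function of $w$, it is holomorphic near $0$ and near $\infty$, and $w\cK g\to\cM g$ as $w\to\infty$. If $g$ is real, then $\cK g$ is real and $\cM g\in\R$.

\begin{lemma}\label{lem:cauchy}
Let $\delta\le1/4$. With an absolute constant $C$, we have $\|\cK g\|\le C\delta\|g\|$ and $|\cM g|\le C\delta^2\|g\|$. If moreover $|g(\zeta)|\le|\re\zeta|$ for all $\zeta$, then
\[
|\cK g(z)-\cK g(i\im z)|\le C\delta|\re z|\qquad(z\in D_{2\delta}).
\]
\end{lemma}

\begin{proof}
The first two bounds hold because $\int_{D_{2\delta}}|z-\zeta|^{-1}\dd^2\zeta\le C\delta$ for all $z$, and $D_{2\delta}$ has area $16\delta^2$. For the third, the kernels at $z$ and at $i\im z$ differ by at most
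\[
\frac{C|\re z|}{|z-\zeta|\,|i\im z-\zeta|},
\]
while $|g(\zeta)|\le|\re\zeta|\le|i\im z-\zeta|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
\underline{Step 1}. We extend the recurrence to the whole cylinder. Fix an even real-valued $\vartheta\in C_c^\infty(-2,2)$ that equals one on $[-1,1]$, and define
\[
\chi\big(\delta(x+iy)\big)=\vartheta(x)\Big(\vartheta(y)-ix\vartheta'(y)-\frac{x^2}2\vartheta''(y)\Big).
\]
Then $\chi$ is real and even, is supported in $D_{2\delta}$, equals one on $D_\delta$, and satisfies
\begin{equation}\label{eq:chi}
|\chi|+\delta|\nabla\chi|\le C,\qquad |\db\chi(z)|\le C\delta^{-3}|\re z|^2 .
\end{equation}

Our unknown will be $g_n=\db\si_n$. Let $M\ge1$ be an absolute constant, to be chosen. Let $\cG$ be the set of sequences $g=(g_n)$ of continuous real functions, supported in $\supp\chi$, with $|g_n(z)|\le M\delta^{-3}|\re z|$. It is complete for $\|\cdot\|$. Given $g\in\cG$, put
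\begin{gather*}
\si_n=\cK g_n,\qquad v_n=-\cM g_n,\qquad A_n=1+\chi a_n,\qquad B_n=v_n+\chi b_n,\qquad\tau=\chi t,\\
d_n=A_n^*+\tau wB_n^*\si_n,\qquad F_n=\frac{wA_n\si_n+B_n}{d_n},\qquad j_n=1-\tau\si_n\si_n^*,\qquad\mu_n=w\frac{d_n^*}{d_n}.
\end{gather*}
We will see in Step 2 that $d_n$ and $j_n$ are close to one. Our aim is to have $F_n=\si_{n+1}$. Expanding both sides shows that
\[
d_nd_n^*(1-\tau F_nF_n^*)=(A_nA_n^*-\tau B_nB_n^*)j_n .
\]
The derivative of $F_n$ with respect to $\si_n$ is $w(A_nA_n^*-\tau B_nB_n^*)/d_n^2$. Hence the chain rule, which is justified by mollifying $\si_n$, gives
\begin{equation}\label{eq:dbarF}
\db F_n=\mu_n\frac{1-\tau F_nF_n^*}{j_n}\,g_n+f_n,
\end{equation}
where
\begin{equation}\label{eq:source}
f_n=\frac{\db\chi}{d_n}\Big(b_n+wa_n\si_n-a_n^*F_n-tw(v_n+2\chi b_n^*)\si_nF_n\Big).
\end{equation}
For each $z\in D_{2\delta}$ off the imaginary axis, let $(G_n)$ be the bounded solution of
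\begin{equation}\label{eq:lin}
G_{n+1}=\mu_nG_n+f_n/j_{n+1}.
\end{equation}
Put $\wt g_n=j_nG_n$ there, and $\wt g_n=0$ elsewhere.

\smallskip
\underline{Step 2}. We claim that $g\mapsto\wt g$ is well defined and maps $\cG$ to itself. Below, $C$ is absolute, $C_M$ depends only on $M$, and $c_0$ is small in terms of $M$. All estimates are on $D_{2\delta}$. Lemma \ref{lem:cauchy} gives
\[
|v_n|+\delta|\si_n|\le C_M,\qquad|\si_n(z)-\si_n(i\im z)|\le C_M\delta^{-2}|\re z| .
\]
By \eqref{eq:chi} and Cauchy's estimates, $\chi a_n^*$ is bounded by $Cc_0\delta$ and its gradient by $Cc_0$. Likewise, $\tau wB_n^*$ is bounded by $C_Mc_0\delta^2$ and its gradient by $C_Mc_0\delta$. Therefore
\[
|d_n-1|\le C_Mc_0\delta,\qquad|d_n(z)-d_n(i\im z)|\le C_Mc_0|\re z|,\qquad|j_n-1|\le C_Mc_0,
\]
and also $|F_n|\le C_M/\delta$. Since $d_n$ is real, $|d_n^*(z)|=|d_n(-\bar z)|$, and the points $z$ and $-\bar z$ have the same imaginary part. We conclude that
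\[
\big|\log|\mu_n(z)|-\re z\big|\le C_Mc_0|\re z|\le\tfrac12|\re z| .
\]
Thus, for $\re z\ne0$ and any bounded sequence $(s_n)$, the recurrence $G_{n+1}=\mu_nG_n+s_n$ has a unique bounded solution. It is obtained by summing over the past if $\re z<0$ and over the future if $\re z>0$, and it satisfies
\begin{equation}\label{eq:green}
\sup_n|G_n|\le C|\re z|^{-1}\sup_n|s_n| .
\end{equation}
The bracket in \eqref{eq:source} is bounded by $1+C_Mc_0\le2$. So \eqref{eq:chi} and \eqref{eq:green} give
\[
|G_n|+|\wt g_n|\le C_1\delta^{-3}|\re z|,
\]
with $C_1\ge1$ independent of $M$. We take $M=C_1$. The functions $\wt g_n$ are real and supported in $\supp\chi$. They are continuous off the imaginary axis by locally uniform convergence, and on it by the last bound. This proves the claim.

\smallskip
\underline{Step 3}. We claim that the map is a contraction. Compare two triples $(g,a,b)$, and let
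\[
X=\delta^2\|\Delta g\|,\qquad X'=\delta^{-1}\|\Delta a\|+\|\Delta b\|,\qquad Z=c_0X+X' .
\]
By Lemma \ref{lem:cauchy}, $|\Delta v_n|+\delta|\Delta\si_n|\le CX$. The definitions then give
\[
|\Delta d_n|+|\Delta\mu_n|\le C_M\delta Z,\qquad|\Delta j_n|\le C_MZ,\qquad\delta|\Delta F_n|\le C_M(X+X').
\]
Every term in the bracket of \eqref{eq:source}, other than $b_n$, contains one of the small factors $a_n$, $a_n^*$, $t$. So the bracket changes by at most $C_MZ$, and
\[
|\Delta(f_n/j_{n+1})|\le C_MZ\delta^{-3}|\re z|^2 .
\]
Subtracting the two equations \eqref{eq:lin}, we see that $\Delta G_n$ solves a recurrence of the same kind, with source bounded by $C_MZ\delta^{-2}|\re z|$. By \eqref{eq:green},
\[
\delta^2\|\Delta\wt g\|\le C_M(c_0X+X').
\]
For small $c_0$ there is therefore a unique fixed point $g\in\cG$ for each $(a,b)$. Two such fixed points satisfy $X\le2C_MX'$, which gives \eqref{eq:lip}. The fixed point is the limit of the iterates of $g=0$. Hence it is measurable in $(a,b)$, commutes with the shift, and vanishes when $b=0$.

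\smallskip
\underline{Step 4}. We claim that $e_n=F_n-\si_{n+1}$ vanishes at the fixed point. There, equation \eqref{eq:lin} says that $g_{n+1}=\mu_n(j_{n+1}/j_n)g_n+f_n$. Subtracting this from \eqref{eq:dbarF}, we get
\[
\db e_n=\frac{\mu_n\tau}{j_n}\big(\si_{n+1}\si_{n+1}^*-F_nF_n^*\big)g_n .
\]
Let $\|e\|$ be the supremum of $|e_n|$ over all $n$ and over $D_{2\delta}$, which is finite. Then
\[
|\db e_n|\le C_M\cdot c_0\delta^2\cdot\delta^{-1}\|e\|\cdot\delta^{-2}=C_Mc_0\delta^{-1}\|e\| .
\]
Outside $\supp\chi$ we have $e_n=w\si_n+v_n-\si_{n+1}$. This is bounded near $w=0$, and it tends to $\cM g_n+v_n=0$ as $w\to\infty$. Liouville's theorem in the variable $w$ now shows that $e_n=\cK(\db e_n)$. By Lemma \ref{lem:cauchy}, $\|e\|\le C_Mc_0\|e\|$, so $e=0$ if $c_0$ is small.

Finally, on $D_\delta$ we have $\chi=1$, hence $f_n=0$ for all $n$, and hence $g_n=0$. Thus $\si_n$ is holomorphic on $D_\delta$, and there the identity $F_n=\si_{n+1}$ is \eqref{eq:rec}.
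\end{proof}

\section{Proof of Theorem \ref{thm:det}}\label{sec:proof}

Write $\ell_n=x_{n+1}-x_n$. However the blocks are chosen, every cell $[x_n,x_{n+1}]$ is balanced. So $Q$ is a bounded primitive of $q$ on the whole line. In this section, constants depend only on $\la,\phi,L,m_0$, and not on the small parameter $\delta$.

\smallskip
\underline{Step 1}. We parametrize the fillings by two moments. By Lemma \ref{lem:block}, the integrals of $Q$ and $Q^2$ over two blocks with displacements $p_1,p_2$ are
\[
\Big(-\phi L(p_1+p_2),\ \ \phi^2L(p_1^2+p_2^2)+\tfrac16\phi^2(1-\phi)^2L^3\Big).
\]
This map has nonzero Jacobian when $p_1\ne p_2$. Let $(0,m_1)$ be its value at $p_1=-p_2=(1-\phi)L/4$. For some $0<r_0<1$ it has a Lipschitz inverse on the closed square with centre $(0,m_1)$ and half-side $2r_0$, and the values of this inverse satisfy $|p_1|,|p_2|\le(1-\phi)L/3$. Put $m=m_0+m_1$, and fix $0<\kappa<1/2-L$ with $(m+1)\kappa\le r_0$ and $\kappa\le c_0/12$.

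Let $\mathcal Y$ be the set of sequences $y=(y_n',y_n'')_{n\in\Z}$ in $\R^2$ whose entries are at most $r_0$ in absolute value. By \eqref{eq:hyp}, the inverse map assigns to each $y\in\mathcal Y$ a filling such that
\[
\int_{x_n}^{x_{n+1}}Q=y_n',\qquad\int_{x_n}^{x_{n+1}}(Q^2-m)=y_n'' .
\]
Moving a slab by a distance $s$ changes $Q$ by at most $s$, so $\|\Delta Q\|\le C\|\Delta y\|$. Let $T_n$ be the transfer matrix of \eqref{eq:system} across the $n$th cell, and let $\alpha_n,\beta_n,\alpha_n^\circ,\beta_n^\circ,P_n$ be as in Lemma \ref{lem:cell}. Note that $P_n(0)=y_n'$.

\smallskip
\underline{Step 2}. We set up the condition for stealthiness. Apply Proposition \ref{prop:counter}, with $2\delta$ in place of $\delta$, to
\[
t=0,\qquad a_n=e^{z(\ell_n-1)/2}-1,\qquad b_n=e^{z/2}P_n-y_n' .
\]
On $D_{4\delta}$ we have $|a_n|\le6\kappa\delta\le c_0\delta/2$, and $a$ does not depend on $y$. Since $b_n(0)=0$, we also have $\|b\|\le C\delta$ and $\|\Delta b\|\le C\delta\|\Delta y\|$. So the proposition applies for small $\delta$. It gives numbers $v_n'$ and functions $\rho_n\in\cH_{2\delta}$ with
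\begin{equation}\label{eq:first}
\|v'\|+\delta\|\rho\|\le C\delta,\qquad\|\Delta v'\|+\delta\|\Delta\rho\|\le C\delta\|\Delta y\| .
\end{equation}
If $v'=y'$, then \eqref{eq:rec} reads
\begin{equation}\label{eq:stealth}
e^{-z\ell_n/2}\rho_{n+1}-e^{z\ell_n/2}\rho_n=P_n\qquad\text{on }D_{2\delta}.
\end{equation}

\smallskip
\underline{Step 3}. We set up the condition for transparency. We first use $\rho$ to remove the leading term of $\beta_n$. Define
\[
h_n=\frac\la4\rho_n+\frac{\la^2m}{16},\qquad U_n=\begin{pmatrix}1&z^2h_n\\z^2h_n^*&1\end{pmatrix},\qquad\wt T_n=\adj(U_{n+1})\,T_nU_n .
\]
By \eqref{eq:first}, $h_n$ is bounded and Lipschitz in $y$, uniformly in $n$ and $\delta$. In particular, $U_n$ is invertible on $D_{2\delta}$ for small $\delta$. The matrix $\wt T_n$ has the form \eqref{eq:form}, with entries
\begin{align*}
\wt\alpha_n&=\alpha_n+z^2\beta_nh_n^*-z^2\beta_n^*h_{n+1}-z^4\alpha_n^*h_n^*h_{n+1},\\
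\wt\beta_n&=\beta_n+z^2\alpha_nh_n-z^2\alpha_n^*h_{n+1}-z^4\beta_n^*h_nh_{n+1}.
\end{align*}
For every $y\in\mathcal Y$ let
\[
E_n=\beta_n^\circ+\frac{\la^2mz^2}{16}\Big(2\sinh\frac{z\ell_n}2-z\ell_n\Big)+z^2\alpha_n^\circ h_n-z^2(\alpha_n^\circ)^*h_{n+1}-z^4\beta_n^*h_nh_{n+1}.
\]
Insert Lemma \ref{lem:cell} into the formula for $\wt\beta_n$. Whenever \eqref{eq:stealth} holds, the terms with $P_n$ cancel, and we are left with
\begin{equation}\label{eq:beta}
\wt\beta_n=-\frac{\la^2z^3}{16}y_n''+E_n .
\end{equation}
By Lemma \ref{lem:cell}, $E_n$ and its Lipschitz constant in $y$ are $O(|z|^4)$ on $D_{2\delta}$. Likewise, $\wt\alpha_n-e^{z\ell_n/2}$ and its Lipschitz constant are $O(|z|^3)$. We now apply Proposition \ref{prop:counter} a second time, to
\[
t=-z^6,\qquad a_n=e^{-z/2}\wt\alpha_n-1,\qquad b_n=\frac{\la^2}{16}(1-e^{z/2})y_n''+e^{z/2}\frac{E_n}{z^3}.
\]
These functions belong to $\cH_{2\delta}$, and
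\[
\|t\|\le C\delta^6,\quad\|a\|\le\frac{c_0\delta}2+C\delta^3,\quad\|b\|\le C\delta,\quad\delta^{-1}\|\Delta a\|+\|\Delta b\|\le C\delta\|\Delta y\| .
\]
So for small $\delta$ we obtain numbers $v_n''$ and functions $\si_n\in\cH_\delta$ with
\begin{equation}\label{eq:second}
\|v''\|+\delta\|\si\|\le C\delta,\qquad\|\Delta v''\|\le C\delta\|\Delta y\| .
\end{equation}

\smallskip
\underline{Step 4}. We choose the filling. By \eqref{eq:first} and \eqref{eq:second}, we can fix $\delta$ so small that
\[
y\longmapsto\big(v',\,-16\la^{-2}v''\big)
\]
is a contraction of $\mathcal Y$ into itself. We take the filling attached to its fixed point. As the limit of the iterates of $y=0$, it is measurable in the data and commutes with translations and with the shift. Now \eqref{eq:stealth} and \eqref{eq:beta} both hold. Let $0<K\le\delta/2$ be a small constant.

\smallskip
\underline{Step 5}. We claim that the medium is $2K$-stealthy. For $z\in D_{2\delta}$, let $\rho(x,z)$ solve $\partial_x\rho=z\rho+Q$ with $\rho(x_0,z)=\rho_0(z)$. By \eqref{eq:stealth}, $\rho(x_n,z)=\rho_n(z)$ for every $n$. Hence $\rho$ is bounded on $\R\times D_{2\delta}$, and it is holomorphic in $z$. For $\vartheta\in C_c^\infty(-2\delta,2\delta)$ we have
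\[
\int_{-R}^RQ(x)\widehat\vartheta(x)\dd x=\int\vartheta(\xi)\Big(\rho(R,i\xi)e^{-i\xi R}-\rho(-R,i\xi)e^{i\xi R}\Big)\dd\xi .
\]
By Cauchy's estimates, $\partial_\xi\rho(\pm R,i\xi)$ is bounded on $\supp\vartheta$, uniformly in $R$. An integration by parts shows that the right side is $O(1/R)$. Thus $\widehat Q$ vanishes on $(-2\delta,2\delta)$, and so does $\widehat q=i\xi\widehat Q$.

\smallskip
\underline{Step 6}. We claim that the medium is $K$-transparent. With $a_n,b_n$ as in Step 3, identity \eqref{eq:beta} and the choice of $y$ give
\[
\wt\alpha_n=e^{z/2}(1+a_n),\qquad\wt\beta_n=z^3e^{-z/2}(v_n''+b_n).
\]
Therefore
\[
\wt T_n\begin{pmatrix}z^3\si_n\\1\end{pmatrix}=e^{-z/2}\begin{pmatrix}z^3\big(w(1+a_n)\si_n+v_n''+b_n\big)\\-z^6w(v_n''+b_n^*)\si_n+1+a_n^*\end{pmatrix}.
\]
By \eqref{eq:rec}, this is a nonzero multiple of $(z^3\si_{n+1},1)^{\mathsf T}$. So $T_n$ maps the line spanned by $U_n(z^3\si_n,1)^{\mathsf T}$ onto the corresponding line with index $n+1$.

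Let $z=2ik$ with $0<k<K$, and let $\psi$ be a nonzero solution of \eqref{eq:system} that passes through these lines. Since $h$ and $\si$ are bounded, we have
\[
|\psi_+(x_n)|\le Ck^2|\psi_-(x_n)|\le\tfrac12|\psi_-(x_n)|\qquad\text{for all }n,
\]
provided $K$ is small. The flux $|\psi_-|^2-|\psi_+|^2$ is then a positive constant, which we normalize to be one. It follows that $|\psi_+(x_n)|+|\psi_-(x_n)|\le1+Ck^2$ for all $n$. The matrix
\[
W=\begin{pmatrix}\overline{\psi_-}&\psi_+\\\overline{\psi_+}&\psi_-\end{pmatrix}
\]
is a fundamental solution of \eqref{eq:system}, and $\|W\|=\|W^{-1}\|=|\psi_+|+|\psi_-|$. The coefficient matrix in \eqref{eq:system} has norm $O(k)$, so Gronwall's inequality in each cell gives $\|W(x)\|\le1+Ck$ for all real $x$. We conclude that
\[
\|T_k(x,x')\|=\|W(x')W(x)^{-1}\|\le1+Ck\qquad(x,x'\in\R,\ 0<k<K),
\]
and the theorem is proved. \qed

\begin{thebibliography}{99}

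\bibitem{AGL} M. Aizenman, S. Goldstein and J. L. Lebowitz, Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems, J. Stat. Phys. 103 (2001), 601--618.

\bibitem{AS} T. Alazard and C. Shao, KAM via standard fixed point theorems, preprint, 2023.

\bibitem{Av} A. Avila, On the Kotani--Last and Schr\"odinger conjectures, J. Amer. Math. Soc. 28 (2015), 579--616.

\bibitem{AK} A. Avila and R. Krikorian, Monotonic cocycles, Invent. Math. 202 (2015), 271--331.

\bibitem{CH} S. Clark and D. Hinton, Strong nonsubordinacy and absolutely continuous spectra for Sturm--Liouville equations, Differential Integral Equations 6 (1993), 573--586.

\bibitem{DV} D. J. Daley and D. Vere-Jones, An Introduction to the Theory of Point Processes, Vol. II, second edition, Springer, 2008.

\bibitem{DY} D. Damanik and P. Yuditskii, Counterexamples to the Kotani--Last conjecture for continuum Schr\"odinger operators via character-automorphic Hardy spaces, Adv. Math. 293 (2016), 738--781.

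\bibitem{Dy} E. M. Dyn'kin, The pseudoanalytic extension, J. Anal. Math. 60 (1993), 45--70.

\bibitem{Fu} H. Furstenberg, Noncommuting random products, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem{GP} D. J. Gilbert and D. B. Pearson, On subordinacy and analysis of the spectrum of one-dimensional Schr\"odinger operators, J. Math. Anal. Appl. 128 (1987), 30--56.

\bibitem{IK} F. M. Izrailev and A. A. Krokhin, Localization and the mobility edge in one-dimensional potentials with correlated disorder, Phys. Rev. Lett. 82 (1999), 4062--4065.

\bibitem{KT1} J. Kim and S. Torquato, Effective electromagnetic wave properties of disordered stealthy hyperuniform layered media beyond the quasistatic regime, Optica 10 (2023), 965--972.

\bibitem{KT2} J. Kim and S. Torquato, Extraordinary optical and transport properties of disordered stealthy hyperuniform two-phase media, J. Phys.: Condens. Matter 36 (2024), arXiv:2401.08448.

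\bibitem{KLS} S. Klassert, D. Lenz and P. Stollmann, Delone measures of finite local complexity and applications to spectral theory of one-dimensional continuum models of quasicrystals, Discrete Contin. Dyn. Syst. 29 (2011), 1553--1571.

\bibitem{KST} M. A. Klatt, P. J. Steinhardt and S. Torquato, Transparency versus Anderson localization in one-dimensional disordered stealthy hyperuniform layered media, preprint, 2025.

\bibitem{Ko1} S. Kotani, Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators, in Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 225--247.

\bibitem{Ko2} S. Kotani, Jacobi matrices with random potentials taking finitely many values, Rev. Math. Phys. 1 (1989), 129--133.

\bibitem{Mi} N. Minami, An extension of Kotani's theorem to random generalized Sturm--Liouville operators, Comm. Math. Phys. 103 (1986), 387--402.

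\bibitem{Mo} J. Moser, Convergent series expansions for quasi-periodic motions, Math. Ann. 169 (1967), 136--176.

\bibitem{V} C. Vanoni, J. Karcher, M. C. Rechtsman, B. L. Altshuler, P. J. Steinhardt and S. Torquato, Effective delocalization in the one-dimensional Anderson model with stealthy disorder, arXiv:2509.13502.

\bibitem{VY} A. Volberg and P. Yuditskii, Kotani--Last problem and Hardy spaces on surfaces of Widom type, Invent. Math. 197 (2014), 683--740.

\bibitem{YVT} S. Yuan, C. Vanoni and S. Torquato, Quantum transmission in 1D disordered stealthy hyperuniform Kronig--Penney-like models, arXiv:2610.02501.

\end{thebibliography}
\end{document}
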